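\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ok}{\overline{k}}
\newcommand{\oX}{\overline{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Regular del Pezzo surfaces and ramification]{Global $+$-regularity of regular del Pezzo surfaces and the ramification of the base}
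\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ and absolute ramification index $e$, whose residue field is perfect if $p\le 3$. We show that every regular del Pezzo surface over $R$ has geometrically reduced closed fiber, and that all such surfaces are globally $+$-regular if and only if $p\ge 7$ or $e<p$. For the remaining rings we determine the degrees in which global $+$-regularity can fail. In particular, Onuki's theorem over the Witt vectors holds with no assumption on $p$ or on the closed fiber.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, $R$ is a complete DVR of mixed characteristic $(0,p)$ with uniformizer $\pi$ and residue field $k$, and $e$ is defined by $pR=\pi^eR$. A \emph{regular Fano scheme over $R$} is a regular integral flat projective $R$-scheme $M$ of positive relative dimension with $H^0(M,\sO_M)=R$ and $\omega_M^{-1}$ ample. If $\dim M=3$, we call it a \emph{regular del Pezzo surface over $R$}. Its \emph{degree} $d$ is the degree of its generic fiber.

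Global $+$-regularity \cite{BMP,TY} is the counterpart of global $F$-regularity in mixed characteristic. It implies vanishing theorems of Kawamata--Viehweg type, so one would like to know which Fano schemes have it. Yoshikawa \cite{Yos25} connected this question with quasi-$F$-splitting, and studied smooth hypersurfaces over unramified bases in \cite{Yos26}. Onuki, Takamatsu and Yoshikawa \cite{OTY} proved that all lifts to $W(k)$ of del Pezzo surfaces with rational double points (RDP) are quasi-$F$-split.

Building on \cite{Yos25,OTY}, Onuki \cite[Theorem A]{Onu} proved that a regular del Pezzo surface $M$ is globally $+$-regular under three hypotheses: $R=W(k)$ with $k$ algebraically closed, $p>2$, and $M_k$ is reduced. He asked whether the last two are needed. We remove both, and we replace the first by an optimal condition on the ramification. Put
\[
\sE=\{(2,1),(2,2),(2,3),(2,4),(2,6),\ (3,1),(3,2),(3,3),\ (5,1)\}.
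\]

\begin{maintheorem}\label{A}
Assume that $k$ is perfect or that $p\ge5$.
\begin{enumerate}
\item Every regular del Pezzo surface over $R$ has geometrically reduced closed fiber.
\item If $e<p$ or $(p,d)\notin\sE$, then every regular del Pezzo surface of degree $d$ over $R$ is globally $+$-regular.
\item If $e\ge p$ and $(p,d)\in\sE$, then some regular del Pezzo surface of degree $d$ over $R$ is not globally $+$-regular.
\end{enumerate}
Thus all regular del Pezzo surfaces over $R$ are globally $+$-regular if and only if $p\ge7$ or $e<p$.
\end{maintheorem}

By \cite[Corollary 6.12]{BMP}, the surfaces in (2) satisfy $H^i(M,\omega_M\otimes\mathcal A)=0$ for every $i>0$ and every big and semiample line bundle $\mathcal A$. This extends \cite[Theorem B]{Onu}.

The role of the bound $e<p$ is explained by a result valid in every dimension and for every residue field. Its second part also decides which individual surfaces are globally $+$-regular in the range of Theorem~\ref{A}(3).

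\begin{maintheorem}\label{B}
Let $M$ be a regular Fano scheme over $R$.
\begin{enumerate}
\item If $e<p$ and $M_k$ is quasi-$F$-split, then $M$ is globally $+$-regular.
\item If $e\ge p$, then $M$ is globally $+$-regular if and only if the $p$-th power map $\sO_M/\pi\to F_*(\sO_M/\pi^p)$ splits.
\end{enumerate}
\end{maintheorem}

The perfectness assumption in Theorem~\ref{A} cannot be dropped for either $p=2$ or $p=3$; for $p=2$ there is even an unramified counterexample (Example~\ref{ex:imperfect}). We do not classify the exceptions over imperfect fields of these two characteristics. In particular, we do not know whether there is one with $(p,e)=(3,1)$.

\subsection{Idea of the proof of Theorem~\ref{A}}
Quasi-$F$-splitting in the sense of \cite{Yos25} forces $\sO_M/p$ to be reduced, so it never holds over a ramified base. We observe that for $e<p$ the map defining it factors through $\sO_M/\pi$, and we ask for this factorization to split. The descending induction of Yoshikawa and Onuki (\cite[Theorem C]{Yos25}, \cite[Theorem 3.4]{Onu}) adapts to the new condition and gives Theorem~\ref{B}.

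Next we study the closed fiber. Singular fibers of del Pezzo fibrations were investigated by Fujita \cite{Fuj} in characteristic zero. In mixed characteristic, Onuki classified the reduced ones by means of Reid's work \cite{Rei}. To prove reducedness, we show that the components $X_i$ of a reducible fiber are surfaces of minimal degree with $-K_M\cdot X_i^2=-2$. As for fibers of elliptic surfaces, they then form a tree or a reduced cycle, and we exclude trees.

Three kinds of closed fiber require a computation: cones over elliptic curves, the RDP surface of type $4A_2$ for $(p,e)=(3,2)$, and a nonnormal sextic for $(p,e)=(2,1)$. Each computation uses the regularity of $M$ at a singular point of the fiber. The sextic also accounts for the pair $(2,6)$. The other eight pairs in $\sE$ are the exceptions to global $F$-regularity found by Kawakami and Tanaka \cite{KT}.

\subsection{Outline of the paper}
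Section~\ref{s:prelim} collects the results we quote. Section~\ref{s:qfs} proves Theorem~\ref{B} and two tests for splitting. Section~\ref{s:fibers} describes the closed fibers, and Section~\ref{s:special} contains the three computations. In Section~\ref{s:main} we prove Theorem~\ref{A} and give the counterexamples.

\section{Preliminaries}\label{s:prelim}

We use the following conventions.
\begin{itemize}
\item The closed fiber of an $R$-scheme $M$ is denoted by $X$, and $\oX=X\otimes_k\ok$.
\item We write $\fm=\pi R$ and $H^i_\fm(M,-)=H^iR\Gamma_\fm R\Gamma(M,-)$.
\item On the Hirzebruch surface $\FF_a$, $\sigma$ is a section with $\sigma^2=-a$ and $\ff$ is a fiber.
\end{itemize}
If $X$ is a Gorenstein projective $k$-scheme of pure dimension $n$ and $\mathcal F$ is quasi-coherent, then Serre duality gives
\begin{equation}\label{eq:duality}
\sO_X\to\mathcal F\text{ splits}\iff H^n(X,\omega_X)\to H^n(X,\mathcal F\otimes\omega_X)\text{ is injective.}
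\end{equation}

\subsection{Global $+$-regularity}
A normal integral projective $R$-scheme $M$ is \emph{globally $+$-regular} if $\sO_M\to g_*\sO_N$ splits for each finite surjective $g\colon N\to M$ with $N$ normal and integral. Let $\sB$ be the integral closure of $\sO_M$ in an algebraic closure of the function field. It is the filtered union of the algebras $g_*\sO_N$.

\begin{theorem}\label{t:plus}
Let $M$ be a regular Fano scheme over $R$ of relative dimension $n$, and let
$\beta_m\colon H^{n+1}_\fm(M,\omega_M^m)\to H^{n+1}_\fm(M,\sB\otimes\omega_M^m)$ be the natural map.
\begin{enumerate}
\item $H^i_\fm(M,\sB\otimes\omega_M^m)=0$ for $i\le n$ and $m\ge1$.
\item $\beta_m$ is injective for $m\gg0$.
\item If $\beta_1$ is injective, then $M$ is globally $+$-regular.
\end{enumerate}
\end{theorem}

Part (1) is Bhatt's vanishing theorem (\cite{Bha}, \cite[Proposition 3.6]{BMP}). Parts (2) and (3) are \cite[Theorem 5.8 and Proposition 6.8]{BMP}, read through the duality of \cite[Lemma 4.8]{BMP}.

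\subsection{Witt vectors}
Let $W_r(A)$ be the ring of $p$-typical Witt vectors of length $r$ over a ring $A$. We have $FV=p$, $F[a]=[a^p]$ and $x\cdot Vy=V(Fx\cdot y)$. Hence $F\colon W_{r+1}(A)\to W_r(A)$ induces a ring homomorphism
\[
A\to W_r(A)/p,\qquad a\mapsto[a^p].
\]
An $\FF_p$-scheme $X$ is \emph{quasi-$F$-split} if the resulting map $\sO_X\to W_r\sO_X/p$ splits as a map of $\sO_X$-modules for some $r$ (\cite{Yob}, \cite[Proposition 2.9]{KTT}). It is \emph{$F$-split} if one can take $r=1$.

Write $[p]=p+V\varepsilon$ in $W(\mathbb Z)$. Ghost components show that the first coordinate of $\varepsilon$ is $p^{p-1}-1$, and we have
\begin{align}
[pa]&=p[a]+V(\varepsilon[a^p])&&\text{in }W_r(A),\label{eq:pa}\\
\Bigl[\sum a_i\Bigr]&=\sum[a_i]+V\Bigl[\tfrac1p\Bigl(\bigl(\textstyle\sum a_i\bigr)^p-\sum a_i^p\Bigr)\Bigr]&&\text{in }W_2(A).\label{eq:sum}
\end{align}

\subsection{Surfaces over fields}

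\begin{theorem}\label{t:normal}
Let $X$ be a normal Gorenstein del Pezzo surface of degree $d$ over an algebraically closed field $k$ of characteristic $p$.
\begin{enumerate}
\item Either $X$ has only RDPs, or its anticanonical ring is $S_E[t]$, where $\deg t=1$ and $S_E=\bigoplus_{m\ge0}H^0(E,L^m)$ for a line bundle $L$ of degree $d$ on an elliptic curve $E$. In the second case we call $X$ an \emph{elliptic cone}. Elliptic cones are quasi-$F$-split.
\item If $X$ has only RDPs and $(p,d)\notin\sE$, then $X$ is $F$-split.
\item If $X$ has only RDPs and $p\ge3$, then $X$ is quasi-$F$-split, unless $p=3$ and $X$ is the surface
\begin{equation}\label{eq:4A2}
w^2=z^3+x^4y^2+x^2y^4\quad\text{in }\PP(1,1,2,3).
\end{equation}
\item If $X$ has only RDPs and $M$ is a flat projective lift of $X$ to $W(k)$, then $\sO_X\to W_r\sO_M/p$ splits for some $r$.
\end{enumerate}
\end{theorem}

For (1), see \cite[Theorem 2.2 and Proposition 4.2]{HW} and \cite[Lemma 5.3]{Onu}. Part (2) follows from \cite[Theorem A]{KT}, and (4) is \cite[Theorem B]{OTY}. In (3), an exception has $p=3$ and type $4A_2$ by \cite[Theorem 6.3]{KTT} and \cite[Theorem 1.7(1)]{KN1}. Its equation is $w^2+z^3=x^2y^2(x+y)^2$ by \cite[Proposition 2.4]{KN2}, which becomes \eqref{eq:4A2} under $z\mapsto-z-xy$.

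\begin{theorem}[{\cite[Theorem 1.1]{PW}, \cite[Theorem 3.16]{Tan}}]\label{t:basechange}
Let $Y$ be a normal projective variety over a field $k$ of characteristic $p$ with $H^0(Y,\sO_Y)=k$, and let $Z$ be the normalization of $(Y\otimes_k\ok)_{\mathrm{red}}$. Then the pullback of $K_Y$ is linearly equivalent to $K_Z+(p-1)\Gamma$, where $\Gamma$ is an effective Weil divisor that is nonzero if and only if $Y$ is not geometrically normal.
\end{theorem}

We also need the classical list of polarized surfaces of sectional genus zero (cf.\ \cite[Theorem 1.1]{Rei}).

\begin{lemma}\label{l:genus0}
Let $H$ be an ample Cartier divisor on a normal projective surface $Z$ over an algebraically closed field, with $(K_Z+H)\cdot H<0$. Then $(K_Z+H)\cdot H=-2$, and $(Z,H)$ is one of
\[
(\PP^2,\sO(1)),\quad(\PP^2,\sO(2)),\quad(\FF_a,H)\text{ with }H\cdot\ff=1,\quad(\PP(1,1,a),\sO(a)).
\]
In particular, $H$ is very ample, $\rho(Z)\le2$, and $H^1(Z,mH)=0$ for all $m\in\mathbb Z$. Every effective Weil divisor $B\sim-K_Z-H$ has $h^0(\sO_B)=1$ and $h^1(\sO_B)=0$.
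\end{lemma}

\begin{proof}
On the minimal resolution $\widetilde Z$, the divisor $K_{\widetilde Z}+H$ is not nef, so it is negative on a $K_{\widetilde Z}$-negative extremal ray. Every $(-1)$-curve has $H$-degree at least $1$, so none spans this ray. Hence either $\widetilde Z=\PP^2$ and $H$ is a line or a conic, or $\widetilde Z$ is a $\PP^1$-bundle over a curve of genus $g$ and $H$ has degree $1$ on the fibers. In the latter case $(K_Z+H)\cdot H=2g-2$, so $g=0$. This gives the list, whose members are arithmetically Cohen--Macaulay. Finally, $\sO_Z(-B)\cong\omega_Z(H)$ has no cohomology, by duality and because $B\ne0$. So $\sO_B$ has the same cohomology as $\sO_Z$.
\end{proof}

\section{Quasi-$F$-splitting over a ramified base}\label{s:qfs}

\subsection{The splitting condition}
The following lemma reflects the divided powers that $\fm$ carries when $e\le p-1$.

\begin{lemma}\label{l:pd}
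If $e<p$, then $[\pi^p]\in pW_r(R)$ for every $r$.
\end{lemma}

\begin{proof}
Write $\pi^p=p\pi b$ with $b\in R$. By \eqref{eq:pa}, we have $[\pi^p]=p[\pi b]+V(\varepsilon[b^p][\pi^p])$. Now use induction on $r$.
\end{proof}

For a flat $R$-algebra $A$ and $r\ge1$, we therefore have a ring homomorphism
\[
\Phi_r\colon A/\pi\to Q_r(A):=\begin{cases}W_r(A)/p&(e<p),\\ A/\pi^p&(e\ge p),\end{cases}
\]
given by $a\mapsto[a^p]$ and $a\mapsto a^p$ respectively. We view $Q_r(A)$ as an $A/\pi$-module through $\Phi_r$. The construction commutes with localization, so a flat $R$-scheme $M$ carries a quasi-coherent $\sO_X$-algebra $Q_r(\sO_M)$.

\begin{definition}
A flat $R$-scheme $M$ is \emph{$\pi$-quasi-$F$-split} if $\Phi_r\colon\sO_X\to Q_r(\sO_M)$ splits as a map of $\sO_X$-modules for some $r$.
\end{definition}

For $e=1$ this is the notion of \cite{Yos25,OTY}.

\begin{lemma}\label{l:basic}
Let $A$ be a flat $R$-algebra and $M$ a flat $R$-scheme.
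\begin{enumerate}
\item $Q_r(A)$ has a finite filtration, functorial in $A$, whose graded pieces are of the form $F^i_*(A/\pi)$ with $i\ge1$.
\item If $X$ is $F$-split, or if $e<p$ and $X$ is quasi-$F$-split, then $M$ is $\pi$-quasi-$F$-split.
\item Let $g\colon U\to M$ be a morphism of flat $R$-schemes such that $\sO_X\to g_*\sO_{U_k}$ splits. If $U$ is $\pi$-quasi-$F$-split, then so is $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $e\ge p$, use the $\pi$-adic filtration. For $e<p$, the rings $W_i(A)$ are $p$-torsion free, so the sequences
\begin{equation}\label{eq:V}
0\to A/p\xrightarrow{V^{i-1}}Q_i(A)\to Q_{i-1}(A)\to0
\end{equation}
are exact, where $Q_0=0$. An element $a$ acts on the left term as multiplication by $a^{p^i}$. Refine the resulting filtration by the $\pi$-adic filtration of $A/p$.

(2) Compose a splitting for $X$ with $Q_1(\sO_M)\to F_*\sO_X$, or with $Q_r(\sO_M)\to W_r\sO_X/p$.

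(3) Use the composite $Q_r(\sO_M)\to g_*Q_r(\sO_U)\to g_*\sO_{U_k}\to\sO_X$.
\end{proof}

Part (3) applies to torsors under split tori, and to the base change along an extension of DVRs in which $\pi$ remains a uniformizer.

\subsection{Comparison with global $+$-regularity}

\begin{theorem}\label{t:criterion}
Let $M$ be a regular Fano scheme over $R$. If $M$ is $\pi$-quasi-$F$-split, then it is globally $+$-regular. The converse holds if $e\ge p$.
\end{theorem}

\begin{proof}
Put $n=\dim X$ and $\omega=\omega_M$. For $m\ge1$, multiplication by $\pi$ gives a commutative square
\[
\begin{array}{ccc}
H^n(X,\omega_X^m)&\xrightarrow{\ \alpha_m\ }&H^n(X,\sB/\pi\otimes\omega^m)\\[2pt]
\big\downarrow{\scriptstyle\partial}&&\big\downarrow{\scriptstyle\partial^+}\\[2pt]
H^{n+1}_\fm(M,\omega^m)&\xrightarrow{\ \beta_m\ }&H^{n+1}_\fm(M,\sB\otimes\omega^m).
\end{array}
\]
By Theorem~\ref{t:plus}(1), the map $\partial^+$ is injective and
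\begin{equation}\label{eq:van}
H^{n-1}(X,\sB/\pi\otimes\omega^m)=0\qquad(m\ge1).
\end{equation}
For $m\gg0$ we have $H^n_\fm(M,\omega^m)=0$ by duality and Serre vanishing. Then $\partial$ is injective, and so is $\alpha_m$ by Theorem~\ref{t:plus}(2).

Suppose that $\Phi_r$ splits. Fix $m\ge1$ and assume that $\alpha_{m'}$ is injective for all $m'>m$. Consider
\[
\gamma\colon H^n(X,Q_r(\sO_M)\otimes\omega^m)\to H^n(X,Q_r(\sB)\otimes\omega^m).
\]
On the graded pieces of Lemma~\ref{l:basic}(1), the corresponding maps are the injections $\alpha_{p^im}$ with $i\ge1$. By \eqref{eq:van}, each short exact sequence in the filtration of $Q_r(\sB)\otimes\omega^m$ stays exact after applying $H^n$. Induction along the filtration shows that $\gamma$ is injective. Since $\Phi_r$ splits, $\gamma\circ H^n(\Phi_r\otimes\omega^m)$ is injective. This composite factors through $\alpha_m$, so $\alpha_m$ is injective.

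By descending induction, $\alpha_1$ is injective. The kernel of $\beta_1$ consists of $\pi$-power torsion, and every element killed by $\pi$ lies in the image of $\partial$. As $\beta_1\partial=\partial^+\alpha_1$ is injective, $\ker\beta_1=0$. Now apply Theorem~\ref{t:plus}(3).

Conversely, let $e\ge p$ and let $M$ be globally $+$-regular. Then $\alpha_1$ is a filtered colimit of injections, hence injective. The map $\Phi_1\colon\sB/\pi\to\sB/\pi^p$ is bijective, because $\sB$ is normal and contains $p$-th roots of its elements. Therefore $\sO_X\to\sB/\pi$ factors through $Q_1(\sO_M)$, and $\Phi_1$ splits by \eqref{eq:duality}.
\end{proof}

Theorem~\ref{B} follows from Theorem~\ref{t:criterion} and Lemma~\ref{l:basic}(2).

\subsection{Two tests}
The first test is a version of Fedder's criterion \cite{Fed}. It does not use the completeness of $R$.

\begin{lemma}\label{l:fedder}
Assume $e\ge p$. Let $M$ be a projective $R$-scheme of relative dimension $n\ge1$ with an ample line bundle whose section ring is $A=R[x_0,\dots,x_m]/(f_1,\dots,f_c)$. Here the $x_i$ have positive degrees, and $\pi,f_1,\dots,f_c$ is a homogeneous regular sequence. Then $M$ is $\pi$-quasi-$F$-split if and only if
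\[
(f_1\cdots f_c)^{p-1}\notin(\pi^p,x_0^p,\dots,x_m^p).
\]
\end{lemma}

\begin{proof}
The Koszul complex identifies $\bigoplus_iH^n(M,\sO_M(i)/\pi^j)=H^{n+1}_{(x)}(A/\pi^j)$, up to a shift of degrees, with the annihilator of $(f_1,\dots,f_c)$ in $H^{m+1}_{(x)}(R[x]/\pi^j)$. The $p$-th power map from $j=1$ to $j=p$ becomes $(f_1\cdots f_c)^{p-1}$ times the $p$-th power map. The line $H^n(X,\omega_X)$ is spanned by the class of $1/(x_0\cdots x_m)$, whose image is the class of $(f_1\cdots f_c)^{p-1}/(x_0\cdots x_m)^p$. Conclude by \eqref{eq:duality}.
\end{proof}

The second test plays the role of \cite[Theorem 4.13]{Yos25} and allows ramification.

\begin{lemma}\label{l:socle}
Assume that $e<p$ and that $k$ is algebraically closed. Let $A=R[y_1,\dots,y_l,v]/(f)$, where the variables have positive degrees and $f$ is homogeneous and monic quadratic in $v$. Put $J_r=([y_1^p],\dots,[y_l^p])\subset Q_r(A)$. Suppose that for some $r\ge1$,
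\[
[v^p]\equiv V^{r-1}[b]\pmod{J_r}\qquad\text{with}\quad b\notin(p,y_1^{p^r},\dots,y_l^{p^r})A.
\]
Then $\Spec A$ is $\pi$-quasi-$F$-split.
\end{lemma}

\begin{proof}
Put $P=k[y_1,\dots,y_l]$. By Lemma~\ref{l:basic}(1), each $Q_i(A)$ is a finite free $P$-module. So \eqref{eq:V} stays exact modulo $(y_1,\dots,y_l)$, and the hypothesis gives $\Phi_r(v)\notin J_r$. Since $v$ spans the socle of $A/(\pi,y_1,\dots,y_l)=k[v]/(v^2)$, the map $\Phi_r$ of free $P$-modules is injective on the fiber at the origin.

The locus in $\Spec P$ where $\Phi_r$ is not injective on the fiber is closed. It is stable under weighted scaling by $k^\times$, as these scalings lift to $A$. It misses the origin, so it is empty. Thus $\Hom_P(\Phi_r,P)$ is surjective. Finally, $\Hom_P(A/\pi,P)\cong A/\pi$ as an $A/\pi$-module, so $\Hom_{A/\pi}(\Phi_r,A/\pi)$ is surjective too.
\end{proof}

\section{Closed fibers of regular del Pezzo surfaces}\label{s:fibers}

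\begin{setting}\label{set}
The field $k$ is separably closed, and it is perfect if $p\le3$. Let $M$ be a regular del Pezzo surface of degree $d$ over $R$, put $H=-K_M$, and write $X=\sum_{i=1}^sm_iX_i$ with distinct prime divisors $X_i$.
\end{setting}

The generic fiber is a smooth del Pezzo surface. Hence $X$ is connected, $d\le9$ and $\chi(\sO_X)=1$. As in \cite[Proposition 1.4]{Fuj}, this gives
\begin{equation}\label{eq:gcd}
\gcd(m_1,\dots,m_s)=1.
\end{equation}
Indeed, if $X=mD$, then $j\mapsto\chi(\sO_D(-jD))$ is polynomial and periodic, hence constant, and so $\chi(\sO_X)=m\chi(\sO_D)$.

Let $Y_i$ be the normalization of $X_i$, and put $k_i=H^0(Y_i,\sO_{Y_i})$ and $\mu_i=[k_i:k]$. Each $\mu_i$ is a power of $p$, equal to $1$ if $k$ is perfect. In particular, $\mu_i$ is prime to $6$.

\begin{lemma}\label{l:components}
The surface $Z_i=Y_i\otimes_{k_i}\ok$ is normal. If $X$ is not normal, then $(Z_i,H)$ is as in Lemma~\ref{l:genus0}. If $s\ge2$, then $X_i=Y_i$ and $H\cdot X_i^2=-2\mu_i$.
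\end{lemma}

\begin{proof}
Let $Z$ be the normalization of $(Z_i)_{\mathrm{red}}$. Let $D$ and $\Delta$ be the pullbacks to $Z$ of $-X_i$ and of the conductor divisor on $Y_i$. Since $X_i$ is Gorenstein, $\Delta=0$ if and only if $X_i$ is normal. Since $-m_iX_i\sim\sum_{j\ne i}m_jX_j$, we have $H\cdot D\ge0$, with strict inequality if $s\ge2$. Adjunction and Theorem~\ref{t:basechange} give
\[
-(K_Z+H)\cdot H=H\cdot D+H\cdot\Delta+(p-1)H\cdot\Gamma.
\]
By Lemma~\ref{l:genus0}, this number is $0$ or $2$. So $\Gamma=0$ if $p\ge5$, and $\Gamma=0$ holds anyway if $k$ is perfect. Thus $Z=Z_i$. If the number is $0$, then $s=1$ and $\Delta=0$, so $X$ is normal by \eqref{eq:gcd}.

Let $s\ge2$. By Riemann--Roch on $X_i$,
\[
-\mu_iH\cdot D=H\cdot X_i^2=H\cdot(H+K_{X_i})=2\bigl(\chi(\sO_{X_i}(-H))-\chi(\sO_{X_i})\bigr).
\]
As $\mu_i$ is odd, $H\cdot D$ is even. Hence $H\cdot D=2$ and $\Delta=0$.
\end{proof}

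Onuki treats the $F$-splitting of reduced nonnormal fibers through their classification \cite[Corollaries 6.8 and 6.12]{Onu}. We use the following direct argument.

\begin{lemma}\label{l:glue}
Let $X$ be a connected reduced Gorenstein projective surface over $\ok$. Let $\nu\colon Y\to X$ be finite and surjective, and put $\sN=\nu_*\sO_Y/\sO_X$. Suppose that $H^1(Y,\nu^*\omega_X^p)=0$ and that the Frobenius map $H^1(\sN\otimes\omega_X)\to H^1(\sN\otimes\omega_X^p)$ is nonzero. Then $X$ is $F$-split.
\end{lemma}

\begin{proof}
The connecting maps $H^1(\sN\otimes\omega_X^m)\to H^2(\omega_X^m)$ commute with Frobenius, and the one for $m=p$ is injective. So Frobenius is nonzero on the one-dimensional space $H^2(\omega_X)$, and \eqref{eq:duality} applies.
\end{proof}

\subsection{Reducible case}

\begin{theorem}\label{t:reducible}
In Setting~\ref{set}, assume $s\ge2$. Then $s\le3$, and $\oX$ is reduced and $F$-split.
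\end{theorem}

\begin{proof}
Put $a_{ij}=H\cdot X_i\cdot X_j$. For $i\ne j$, the intersection $X_i\cap X_j$ is empty or of pure dimension one. So $a_{ij}\ge0$, with equality exactly when it is empty. Also $\sum_ja_{ij}m_j=0$. By Zariski's lemma, $(a_{ij})$ is negative semidefinite with kernel spanned by $(m_i)$.

\emph{Step 1: all $\mu_i$ equal $1$.} The number $a_{ij}$ is computed on the $k_j$-scheme $X_j$, so $\mu_j$ divides it. If $a_{ij}>0$ and $\mu_i<\mu_j$, then
\[
a_{ij}^2\ge\mu_j^2\ge5\mu_i\mu_j>a_{ii}a_{jj},
\]
contradicting semidefiniteness. Hence the $\mu_i$ are equal. The sheaf $\sO_X$ is filtered by line bundles on the $X_i$, so their common value divides $\chi(\sO_X)=1$.

We now extend scalars on $X$ to $\ok$, keeping the notation. Each $(X_i,H)$ is as in Lemma~\ref{l:genus0}, and $a_{ii}=-2$. Let $G$ be the connected graph with vertices $1,\dots,s$ and $a_{ij}$ edges between distinct vertices $i$ and $j$.

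\emph{Step 2: $G$ is not a tree.} Suppose that $a_{ij}=1$, so that $\ell=X_i\cap X_j$ is a line, and that $\ell$ meets no third component. Adjunction and $X\sim0$ give
\[
X_i\cdot\ell+X_j\cdot\ell=-1,\qquad m_iX_i\cdot\ell+m_jX_j\cdot\ell=0.
\]
Since $X_j\cdot\ell=(\ell^2)_{X_i}$, we obtain
\begin{equation}\label{eq:edge}
(m_j-m_i)(\ell^2)_{X_i}=m_i.
\end{equation}
If $G$ is a tree, no three components meet, so \eqref{eq:edge} holds for every edge. Take $i$ with $m_i$ maximal. The multiplicities of its neighbors add up to $2m_i$, so it has at least two neighbors. By \eqref{eq:edge}, they cut out disjoint curves of negative self-intersection on $X_i$. This contradicts $\rho(X_i)\le2$.

\emph{Step 3: $X$ is reduced.} By Step 2, $G$ contains a cycle, possibly a pair of parallel edges. The sum $\Theta$ of the components on this cycle satisfies $H\cdot\Theta^2\ge0$. Thus $H\cdot\Theta^2=0$ and $\Theta$ is proportional to $X$. It follows that $G$ is this cycle, and $X=\Theta$ by \eqref{eq:gcd}. Being Cohen--Macaulay and generically reduced, $X$ is reduced. If $s\ge4$, then no three components meet and \eqref{eq:edge} reads $0=1$. So $s\le3$.

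\emph{Step 4: $X$ is $F$-split.} The Cartier divisor $B_i=(X-X_i)|_{X_i}\sim-K_{X_i}-H$ has degree $2$. Suppose that $B_1=2\ell$ for a line $\ell$. Then $B_i=2\ell$ for every $i$: if $s=2$, then $B_1=B_2$, and if $s=3$, all three lines $X_i\cap X_j$ equal $\ell$. Moreover $B_i\cdot\ell>0$. This is clear if $\rho(X_i)=1$; otherwise $X_i$ is smooth, and adjunction gives $-2=-1-\ell^2$. Hence $X\cdot\ell=-\sum_iB_i\cdot\ell<0$, which is absurd.

So $B_1$ is a reduced connected curve of degree $2$, that is, a smooth conic or a pair of meeting lines. Such a curve is $F$-split. Let $X'=X-X_1$ and $Y=X_1\sqcup X'$. In the notation of Lemma~\ref{l:glue}, we have $\sN\cong\sO_{B_1}$ and $\omega_X|_{B_1}\cong\omega_{B_1}$, so Frobenius is nonzero on $H^1(\sN\otimes\omega_X)$. We also have $H^1(X_i,-pH)=0$ for all $i$. When $s=3$, the Mayer--Vietoris sequence gives $H^1(X',-pH)=0$, since $X_2\cap X_3$ is a line. Lemma~\ref{l:glue} now applies.
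\end{proof}

\subsection{Irreducible case}
Let $s=1$. Then $X$ is integral by \eqref{eq:gcd}, and we write $Y,k',\mu$ for $Y_1,k_1,\mu_1$. If $X$ is normal, then $\mu$ divides $\chi(\sO_X)=1$, so $\oX$ is normal by Lemma~\ref{l:components}. Otherwise, let $\nu\colon Y\to X$ be the normalization, and let $B\subset Y$ and $C\subset X$ be defined by the conductor. Neither has embedded points, since $X$ is Cohen--Macaulay.

\begin{lemma}\label{l:conductor}
If $X$ is irreducible and not normal, then $\mu=1$, $C\cong\PP^1_k$, $H\cdot C=1$, and $X$ has multiplicity $2$ at the generic point of $C$.
\end{lemma}

\begin{proof}
Degrees and Euler characteristics are taken over $k$. We have $B\sim-K_Y-H$, so Lemma~\ref{l:genus0} gives $H\cdot B=2\mu$ and $\chi(\sO_B)=\chi(\sO_Y)$. From $\nu_*\sO_Y/\sO_X=\nu_*\sO_B/\sO_C$ we get $\chi(\sO_C)=1$. As $X$ is Gorenstein, this quotient has the same length as $\sO_C$ at each generic point $\xi$ of $C$. So $H\cdot C=\mu$.

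Let $C_0$ be the closure of $\xi$, and let $a\ge2$ be the multiplicity of $X$ at $\xi$. The ring $\sO_{M,\xi}$ is regular of dimension two, and one blowup shows that the length above is at least $\binom a2$. On the other hand, $a(H\cdot C_0)$ is the degree of the divisor on $Y$ defined by $\fm_\xi\sO_Y$, so it is divisible by $\mu$. Hence
\[
\tbinom a2(H\cdot C_0)\le\mu\le a(H\cdot C_0).
\]
Thus $a\le3$, and so $\mu$ divides $H\cdot C_0$. This forces $a=2$ and $C=C_0$. Since $C$ is integral and $\chi(\sO_C)=1$, we have $H^0(\sO_C)=k$ and $H^1(\sO_C)=0$.

Suppose $\mu>1$. As $\mu\le d\le9$, we have $\mu=p\ge5$. A component of $B_{\mathrm{red}}$ has degree at most $2$ over $C$, and $k'/k$ is purely inseparable, so $k'\subset k(C)$. The normalization $\widetilde C$ is therefore a $k'$-scheme. Since $h^0(\sO_{\widetilde C})$ divides $H\cdot C=p$, it equals $p$, and hence
\[
\dim_kH^0(\sO_{\widetilde C}/\sO_C)=p-1.
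\]
Take a point $x$ in the support of this sheaf and a point $\tilde x\in\widetilde C$ above it. The degree $[k(x):k]$ is a power of $p$ less than $p$, so $k(x)=k$. The surjection $(\sO_{\widetilde C}/\sO_C)_x\to k(\tilde x)/k$ is then bijective by dimension. Hence $\fm_{C,x}$ is the maximal ideal of $\tilde x$ in the semilocal ring $(\sO_{\widetilde C})_x$. So $\fm_{C,x}/\fm_{C,x}^2$ is a nonzero $k(\tilde x)$-vector space, and its dimension over $k$ is at least $5$. This is impossible in the regular threefold $M$.

Thus $\mu=1$. The curve $C$ has degree $1$ and arithmetic genus $0$, so it is $\PP^1_k$.
\end{proof}

The blowup computation in the next proof is that of \cite[Theorem 3.1]{Fuj} and \cite[Theorem 6.6]{Onu}. We repeat it because $k$ may be imperfect.

\begin{theorem}\label{t:irreducible}
If $X$ is irreducible and not normal, then $\oX$ is integral and $d=6$. Moreover, $\oX$ is $F$-split unless
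\begin{equation}\label{eq:wild}
p=2,\quad(Y,B)\cong(\FF_2,\sigma),\quad\text{and }B\to C\text{ is inseparable of degree }2.
\end{equation}
\end{theorem}

\begin{proof}
Since $\mu=1$, the surface $Y$ is geometrically integral by Lemma~\ref{l:components}, and hence so is $X$. Blow up $M$ along $C$, with exceptional divisor $E$ and strict transform $\widetilde X\sim-2E$. The normal bundle of $C$ has degree $H\cdot C-2=-1$. Therefore $E^3=1$ and $(E|_{\widetilde X})^2=-2$. Note also that the ideal of $B$ is locally generated by two elements, as it is generated by the ideal of $C$ in $M$.

Extend scalars to $\ok$. If $B$ is not Cartier, then $Y=\PP(1,1,d)$ with $d\ge3$, and $B$ is a sum of two rulings. Its ideal needs $d-1$ generators at the vertex, so $d=3$. On the resolution $\FF_3$, this ideal defines a divisor of class $\sigma+2\ff$, which is the pullback of $E$. Its square is $1$, a contradiction.

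So $B$ is Cartier and $B^2=-2$. Hence $Y=\FF_a$, and $B$ is the sum of $\sigma$ and $b$ fibers. Here $b\le1$ because $H\cdot B=2$, and $-a+2b=-2$. Thus $(Y,B)$ is $(\FF_2,\sigma)$ or $(\FF_4,\sigma+\ff)$, and $d=(K_Y+B)^2=6$.

The map $B\to C$ is flat of degree $2$. Unless \eqref{eq:wild} holds, it is generically \'etale. The sheaf $\sN=\nu_*\sO_B/\sO_C$ is a line bundle on $C$ with $\chi(\sN)=0$, so $\sN\cong\sO_{\PP^1}(-1)$. Frobenius induces a map $F^*\sN\to\sN$, given by a form $h(x,y)$ of degree $p-1$, and $h\ne0$ in the generically \'etale case. The map
\[
H^1(\sN\otimes\omega_X)=H^1(\sO_{\PP^1}(-2))\to H^1(\sO_{\PP^1}(-p-1))=H^1(\sN\otimes\omega_X^p)
\]
sends the class of $1/(xy)$ to that of $h/(xy)^p$. This is nonzero since $\deg h<p$. We conclude by Lemmas~\ref{l:genus0} and \ref{l:glue}.
\end{proof}

\section{Three special closed fibers}\label{s:special}

We keep Setting~\ref{set}. Choose a complete DVR $R'\supset R$ with uniformizer $\pi$ and residue field $\ok$, and put $M'=M\otimes_RR'$. For $p\le3$ we have $M'=M$. In general $M'$ need not be regular.

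Suppose that the anticanonical ring of $\oX$ is a weighted hypersurface ring. Then $H^1(\oX,\omega_{\oX}^m)=0$ for all $m$. By base change and Nakayama's lemma, the anticanonical ring of $M'$ is then defined by a lift of the same equation. We use this in the first two cases below.

\subsection{Elliptic cones}

\begin{proposition}\label{p:cone}
If $\oX$ is an elliptic cone, $e\ge p$ and $(p,d)\notin\sE$, then $M'$ is $\pi$-quasi-$F$-split.
\end{proposition}

\begin{proof}
We first show that the vertex is $k$-rational; we may assume $p\ge5$. A derivation of $S_E$ of degree $m$ restricts to a vector field on the punctured cone, and so gives a section of an extension of $T_E\otimes L^m$ by $L^m$. Hence $S_E$ has no nonzero derivations of negative degree, and the derivations of $S_E[t]$ of degree $-1$ are the multiples of $\partial/\partial t$. Derivations commute with field extension, so a nonzero multiple is defined over $k$. As $S_E$ is generated in degrees at most $3<p$, the kernel of this derivation in degrees $1,2,3$ generates the ideal of the vertex. This proves the claim.

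It follows that $M'$ is regular at the vertex. The embedding dimension of $\oX$ there is $\max\{3,d\}$, so $d\le3$. Thus $S_E=\ok[x,y,z]/(f_0)$, where the degree $\delta$ of $f_0$ is the sum of the weights, and $\delta=6,4,3$ for $d=1,2,3$. The condition $(p,d)\notin\sE$ gives $p>\delta$.

The scheme $M'$ has an equation $f(x,y,z,t)\equiv f_0\pmod\pi$. By regularity at the vertex, the coefficient $\lambda$ of $t^\delta$ has valuation $1$. Modulo $\pi^2$, the coefficient of $t^\delta$ in $f^{p-1}$ is $-\lambda f_0^{p-2}$. By Lemma~\ref{l:fedder}, it suffices to show that $f_0^{p-2}\notin I:=(x^p,y^p,z^p)$ in $\ok[x,y,z]$.

We argue as in \cite{BS}. Let $j$ be minimal with $f_0^j\in I$, and suppose $j\le p-2$. Differentiation gives $f_0^{j-1}J\subset I$, where $J$ is the Jacobian ideal. The ring $\ok[x,y,z]/J$ is an Artinian complete intersection of socle degree $\delta$, so $J$ contains every form of degree greater than $\delta$. But $\ok[x,y,z]/I$ is Gorenstein of socle degree $(p-1)\delta$, so $f_0^{j-1}$ has nonzero product in it with some form of degree $(p-j)\delta>\delta$. This is a contradiction.
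\end{proof}

\subsection{The surface of type $4A_2$}

\begin{proposition}\label{p:4A2}
If $(p,e)=(3,2)$ and $X$ is the surface \eqref{eq:4A2}, then $M$ is $\pi$-quasi-$F$-split.
\end{proposition}

\begin{proof}
After rescaling and completing the square, the anticanonical ring is $A=P[w]/(w^2-G)$, where $P=R[x,y,z]$ and
\[
G=z^3+a_2z^2+a_4z+a_6.
\]
The $a_i\in R[x,y]$ are forms of degree $i$ with $a_2\equiv a_4\equiv0$ and $a_6\equiv h_0:=x^4y^2+x^2y^4$ modulo $\pi$. By Lemma~\ref{l:basic}(3), it suffices to verify the hypothesis of Lemma~\ref{l:socle} with $v=w$. Note that $w^3=wG$.

If $G\notin(3,x^3,y^3,z^3)P$, then $r=1$ works. Otherwise, sorting the monomials of $G$ gives
\[
G=z^3+b+c+3\gamma,\qquad b\in x^3P,\quad c\in y^3P,\quad\gamma=\gamma_2(x,y)z^2+\gamma_0x^2y^2z.
\]
Here $b$ and $c$ have degree at most $1$ in $z$, and their $z$-coefficients are divisible by $\pi$. Put $h=b+c$ and $\Delta=(z^3+b)(z^3+c)h$. By \eqref{eq:pa} and \eqref{eq:sum}, we have $[G]\equiv V[\Delta-\gamma^3]$ modulo $J_2$. Hence
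\[
[w^3]\equiv V[wG(\Delta-\gamma^3)]\pmod{J_2}.
\]
It remains to prove that $G(\Delta-\gamma^3)\notin(3,x^9,y^9,z^9)P$.

Suppose otherwise, and work over $R/3\cong k[\pi]/(\pi^2)$. We have
\[
G\Delta=z^9h+2z^6h^2+z^3(h^3+bch)+bch^2,
\]
and every product of $b$'s and $c$'s has degree at most $1$ in $z$. Taking the coefficient of $z^6$ in $G(\Delta-\gamma^3)$, we find
\begin{equation}\label{eq:z6}
a_6^2+a_6\gamma_2^3+\gamma_0^3x^6y^6\in(x^9,y^9).
\end{equation}
The form $\gamma_2^3$ is a $k$-linear combination of $x^6,x^3y^3,y^6$, and $\gamma_0^3\in k$. Modulo $\pi$, the coefficients of $x^8y^4$, $x^7y^5$ and $x^4y^8$ in \eqref{eq:z6} give $\gamma_2^3=-x^6-y^6$. Write $a_6=h_0+\pi\sum_ic_ix^{6-i}y^i$ with $c_i\in k$. The coefficient of $\pi$ in \eqref{eq:z6} now gives
\[
\Bigl(\sum_ic_ix^{6-i}y^i\Bigr)(x^6+x^4y^2+x^2y^4+y^6)\in(x^9,y^9).
\]
From the coefficients of $x^6y^6$ and $x^4y^8$ we get $c_0+c_2+c_4+c_6=0$ and $c_2+c_4+c_6=0$. So $c_0=0$. On the chart $x=1$ this means $w^2-G\in(\pi,y,z,w)^2$, contradicting the regularity of $M$.
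\end{proof}

\subsection{The inseparably glued sextic}\label{ss:sextic}
This is the fiber excluded by the assumption $p>2$ in \cite{Onu}. Nonnormal sextic fibers in characteristic zero were constructed by Fukuoka \cite{Fuk}.

Let $T$ be the $\PP^2$-bundle over $\PP^1_R$ with Cox coordinates $s,t;u,z,w$ of bidegrees
\[
\deg s=\deg t=(1,0),\qquad\deg u=(0,1),\qquad\deg z=\deg w=(1,1)
\]
and irrelevant ideal $(s,t)\cap(u,z,w)$. It is the blowup of $\PP^3_R$ along a line.

\begin{proposition}\label{p:sextic}
If $e=1$ and $X$ satisfies \eqref{eq:wild}, then $M$ is $\pi$-quasi-$F$-split.
\end{proposition}

\begin{proof}
\emph{Step 1: an equation for $M$.} The sheaf $\sO_X$ consists of the functions on $\FF_2$ whose restriction to $\sigma$ is a square. Let $x,y,u,w$ be Cox coordinates on $\FF_2$ of classes $\ff,\ff,\sigma,\sigma+2\ff$, and map $\FF_2$ to $T_k$ by
\[
(s,t,u,z,w)=(x^2,y^2,u,xyu,w).
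\]
The image is the hypersurface $z^2=stu^2$, and the map is an isomorphism onto it where $u\ne0$. On the chart $s=w=1$, the image has coordinate ring $k[y^2,u,yu]=k[y^2]+uk[y,u]$, and the chart $t=w=1$ is symmetric. So $X$ is this hypersurface.

Since $H^2(X,\sO_X)=0$, the bundles $\sO_X(1,0)$ and $\sO_X(0,1)$ lift to $M$. For $(i,j)=(1,0),(0,1),(1,1)$, the sheaf $\sO_{T_k}(i-2,j-2)$ has no cohomology and $H^1(\sO_{T_k}(i,j))=0$. Hence $H^1(\sO_X(i,j))=0$, and the five coordinates lift. They define a morphism $M\to T$, which is a closed immersion because it is one on the closed fiber. So $M$ is a divisor of bidegree $(2,2)$, with equation
\[
z^2=a+2g,\qquad a=stu^2,\qquad g=\lambda w^2+w(\alpha z+ul_1)+zul_2+u^2q.
\]
Here $\lambda,\alpha\in R$, the forms $l_1,l_2\in R[s,t]$ are linear, and $q\in R[s,t]$ is quadratic. Regularity of $M$ along the curve $2=u=z=0$ shows that $\lambda$ is a unit.

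Let $A=R[s,t,u,w,z]/(z^2-a-2g)$. An open subset of $\Spec A$ is a $\mathbb G_m^2$-torsor over $M$. So it suffices to verify the hypothesis of Lemma~\ref{l:socle} with $v=z$.

\emph{Step 2: a Witt vector identity.} Ghost components give
\[
[a+b]=[a]+[b]+V[ab]+V^2[a^3b+a^2b^2+ab^3]\quad\text{in }W_3(A).
\]
Taking $b=2g$ and applying \eqref{eq:pa} to $[2g]$ and $[2ag]$, we get
\begin{equation}\label{eq:z2}
[z^2]=[a]+V(\varepsilon[g^2])+V^2[a^2g^2]\quad\text{in }Q_3(A).
\end{equation}
In particular, $[z^2]=[a]+V[g^2]$ in $Q_2(A)$. Note that $[a]\in J_r$ for every $r$.

\emph{Step 3: conclusion.} In $A$ we have
\[
g^2\equiv u^2w^2(\alpha^2st+l_1^2)\pmod{(2,u^4,w^4)}.
\]
If $\alpha$ or $l_1$ is nonzero modulo $2$, this is not in $(2,s^4,t^4,u^4,w^4)$, and $r=2$ works.

Otherwise $g\equiv\lambda w^2+zul_2+u^2q\pmod2$. Since $\Phi_2$ is a ring homomorphism, in $Q_2(A)$ we have
\[
[g^2]\equiv[u^2l_2^2][z^2]\equiv V[u^4l_2^4g^2]\pmod{([u^4],[w^4])}.
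\]
The map $V$ sends the ideal $([u^4],[w^4])$ into $J_3$. Moreover $\varepsilon\cdot V[b]=V[b]$ in $Q_2(A)$ for all $b$, as the first coordinate of $\varepsilon$ is $1$. Thus \eqref{eq:z2} becomes
\[
[z^2]\equiv V^2\bigl[u^4g^2(l_2^4+s^2t^2)\bigr]\pmod{J_3}.
\]
Modulo $(2,u^8)$, the element in brackets is $\lambda^2u^4w^4(l_2^4+s^2t^2)$. Since $l_2^4$ is a combination of $s^4$ and $t^4$ modulo $2$, the monomial $s^2t^2u^4w^4$ occurs with unit coefficient. So the element is not in $(2,s^8,t^8,u^8,w^8)$, and $r=3$ works.
\end{proof}

\section{Proof of Theorem~\ref{A} and counterexamples}\label{s:main}

\subsection{Proof of Theorem~\ref{A}(1) and (2)}
For (2), Theorem~\ref{t:criterion} reduces us to showing that $M$ is $\pi$-quasi-$F$-split. Base change to the completed strict henselization of $R$ preserves regularity. By Lemma~\ref{l:basic}(3), we may therefore work in Setting~\ref{set}, and it suffices to treat $M'$.

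By Section~\ref{s:fibers}, either $\oX$ is normal or one of Theorems~\ref{t:reducible} and \ref{t:irreducible} applies. In each case $\oX$ is reduced, which proves (1). Now assume $e<p$ or $(p,d)\notin\sE$. We use Lemma~\ref{l:basic}(2) throughout.

If $\oX$ is not normal, it is $F$-split unless \eqref{eq:wild} holds. In that case $(p,d)=(2,6)\in\sE$, so $e=1$, and Proposition~\ref{p:sextic} applies.

If $\oX$ is an elliptic cone, use Theorem~\ref{t:normal}(1) when $e<p$ and Proposition~\ref{p:cone} when $e\ge p$.

Finally, let $\oX$ have only RDPs. If $(p,d)\notin\sE$, use Theorem~\ref{t:normal}(2). If $e=1$, then $R'=W(\ok)$, and Theorem~\ref{t:normal}(4) applies. If $2\le e<p$, use Theorem~\ref{t:normal}(3), whose only exception is covered by Proposition~\ref{p:4A2}. \qed

\subsection{Proof of Theorem~\ref{A}(3)}
Let $e\ge p$. For $(p,d)\ne(2,6)$, define $M$ by the following table, where the coordinates of the threefolds are $x,y,z,w$ in this order. The last column lists the nonsmooth points of $X$, as given by the Jacobian criterion. The three smooth closed fibers are classical non-$F$-split surfaces (cf.\ \cite[Example 5.5]{Har}).
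\[
\begin{array}{c|c|l|c}
(p,d)&\text{ambient space}&\text{equations}&\text{nonsmooth points}\\\hline
(2,1)&\PP(1,1,2,3)&w^2+x^3w+z^3+\pi y^6&[0:1:0:0]\\
(2,2)&\PP(1,1,1,2)&w^2+x^2w+xy^3+\pi z^4&[0:0:1:0]\\
(2,3)&\PP^3&x^3+y^3+z^3+w^3&\text{none}\\
(2,4)&\PP^4&x_0x_1+x_2x_3+x_4^2,&[0:0:0:1:0]\\
&&x_0x_2+x_1^2+\pi x_3^2&\\
(3,1)&\PP(1,1,2,3)&w^2-z^3+x^4z+\pi y^6&[0:1:0:0]\\
(3,2)&\PP(1,1,1,2)&w^2+x^4+y^4+z^4&\text{none}\\
(3,3)&\PP^3&y^2z+xz^2-x^3+\pi w^3&[0:0:0:1]\\
(5,1)&\PP(1,1,2,3)&w^2+z^3+x^6+y^6&\text{none}
\end{array}
\]
Each $M$ avoids the singular locus of the ambient space, and the term involving $\pi$ makes it regular at the listed point. So $M$ is a regular del Pezzo surface of degree $d$.

In each row, the $(p-1)$-st power of the product of the equations lies in the ideal generated by the $p$-th powers of the variables. This is immediate except for $(2,4)$, $(3,3)$ and $(5,1)$, where it reduces to the same statement for
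\[
(x_0x_1+x_2x_3)x_0x_2,\qquad(y^2z+xz^2)^2,\qquad(w^2+z^3)^4.
\]
By Lemma~\ref{l:fedder} and Theorem~\ref{t:criterion}, $M$ is not globally $+$-regular.

For $(p,d)=(2,6)$, let $M\subset T$ be given by $z^2-stu^2-\pi w^2=0$, with $T$ as in Subsection~\ref{ss:sextic}. Its closed fiber is the sextic described there, which is smooth away from $u=z=0$. Along that curve $w\ne0$, so $M$ is regular. The sheaf $\omega_M^{-1}=\sO_M(2,1)$ is ample.

Localizing $M\to\PP^1_R$ at the generic point of $\PP^1_k$ gives the conic $z^2-tu^2-\pi w^2=0$ over the DVR $R[t]_{(\pi)}$. Its equation lies in $(z^2,u^2,w^2)$, so it is not $\pi$-quasi-$F$-split by Lemma~\ref{l:fedder}. A splitting on $M$ would localize to one on this conic. By Theorem~\ref{t:criterion}, $M$ is not globally $+$-regular. \qed

\subsection{Imperfect residue fields of characteristic two and three}
The following examples rest on extracting roots in the absolute integral closure, a technique used for plus-pure thresholds in \cite{BJP,Yam}.

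\begin{example}\label{ex:imperfect}
Let $s,t\in R$ have $p$-independent images in $k$. Define $M$ by
\begin{align*}
w^2&=sx^4+ty^4+\pi z^4\quad\text{in }\PP(1,1,1,2)&&\text{if }p=2,\ e\ge1,\\
w^3&=sx^3+ty^3+\pi z^3\quad\text{in }\PP^3&&\text{if }p=3,\ e\ge2.
\end{align*}
The derivations $\partial/\partial s$ and $\partial/\partial t$ of $k$ show that $X$ is regular away from $[0:0:1:0]$. At that point the term involving $\pi$ makes $M$ regular. So $M$ is a regular del Pezzo surface, and $\oX$ is not reduced. We claim that $M$ is not globally $+$-regular.

Let $A$ be the homogeneous coordinate ring, and put $A^+=\bigoplus_{m\ge0}H^0(M,\sB(m))$. This is a normal graded domain in which monic homogeneous equations have roots. If $M$ were globally $+$-regular, we would have $IA^+\cap A=I$ for $I=(\pi,x,y,z)$.

For $p=3$, the cube of $w-s^{1/3}x-t^{1/3}y-\pi^{1/3}z$ lies in $3A^+$. Hence $w\in(3^{1/3},x,y,z)A^+$. As $e\ge2$, we get $w^2\in IA^+$, whereas $w^2\notin I$.

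For $p=2$, put $a=\sqrt s\,x^2$, $b=\sqrt t\,y^2$ and $c=\sqrt\pi\,z^2$, and write $w=a+b+c+\sqrt2\,v$. Then
\[
v^2+\sqrt2(a+b+c)v+ab+bc+ca=0.
\]
So $v\in A^+$, and $v^2=\alpha x^2+\beta y^2+\gamma z^2$ with $\alpha,\beta,\gamma\in A^+$ of degree $2$. The square of $v-\sqrt\alpha\,x-\sqrt\beta\,y-\sqrt\gamma\,z$ lies in $2A^+$, so $v\in(\sqrt2,x,y,z)A^+$. Hence $w\in(2,x,y,z)A^+\subset IA^+$, whereas $w\notin I$.
\end{example}

\end{document}
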